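\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{regularity}{Regularity lemma}
\newtheorem*{counting}{Counting lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\nil}{{\rm nil}}
\newcommand{\sml}{{\rm sml}}
\newcommand{\unf}{{\rm unf}}

\begin{document}

\title{One lonely runner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ runners leave the same point of a circular track of length 1
with distinct positive integer speeds, all at most $Cn$.  We show that if $C$
and $\epsilon>0$ are fixed and $n$ is large, then some runner is at some time
at distance at least $(2-\epsilon)/n$ from all of the others.  This proves
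Spencer's weak lonely runner conjecture for large $n$ and speeds of linear
size.  The constant 2 is best possible.
\end{abstract}

\subjclass[2020]{11B75, 11B30, 11J71, 11N35}
\keywords{lonely runner, residue class, large sieve, arithmetic regularity lemma}
\maketitle

\section{Introduction}

A good deal has been written about $n$ runners who start together on a circle
of length 1 and move with distinct constant speeds.  A runner is \emph{lonely}
when she is at distance at least $1/n$ from all of the others, and the
conjecture of Wills \cite{W} and Cusick \cite{C} is that every runner is lonely
at some time; see the survey \cite{PS2}.

One line of work assumes that the $k=n-1$ speeds relative to the runner in
question are small integers.  Tao \cite{T} proved the conjecture when they are
at most $1.2k$.  For large $k$, Bohman and Peng \cite{BP} and then Pomerance
\cite{Po} used coprime matchings to come close to $2k$.  Very recently Peng
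\cite{Pe} and Dumitru and Nacu \cite{DN} reached $(2+\epsilon_0)k$ for a small
$\epsilon_0>0$; see \cite{Pe} for concurrent work of Wu and Q.~Peng and an
announcement of Ren.  For speeds up to $Cn$ with $C$ large, far less is known.
Tao \cite{T} improved the trivial distance $1/(2k)$ by a factor $1+c(C)$ in this
range.  Such a gain is now known for all speeds, and the record reported in
\cite{Pe} is $0.561/k$ for large $k$.

Here we are concerned with a conjecture of Spencer (see \cite{PS1}), known as
the weak lonely runner conjecture, which asserts that \emph{at least one} runner
becomes lonely.  The freedom to choose the runner has not been easy to exploit.
Czerwi\'nski and Grytczuk \cite{CG} showed that each runner becomes lonely if one
other runner may be ignored.  Perarnau and Serra \cite{PS1} showed that either
some runner becomes lonely, or four runners are almost lonely, in this sense,
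at the same time.  One can also apply the theorems above to a runner of middling
speed, but this needs the speeds to lie in an arithmetic progression of length
at most about $(4+2\epsilon_0)n$.

We prove Spencer's conjecture for large $n$ when the speeds lie in a
progression of length $Cn$, for any fixed $C$, and with nearly twice the
conjectured distance.

\begin{theorem}
\label{thm:main}
For each $C\ge1$ and $\epsilon>0$ there is a number $c>0$ such that the
following holds for all large $n$.  Suppose that $n$ runners have distinct real
speeds, all but at most $cn$ of which lie in an arithmetic progression with at
most $Cn$ terms.  Then there is a time when at least $cn$ of the runners are each
at distance at least $(2-\epsilon)/n$ from every other runner.
\end{theorem}

The constant 2 cannot be increased.  If the speeds are $1,2,\dots,n$, then each
runner sees all of the relative speeds $1,2,\dots,\lfloor n/2\rfloor$, up to sign.
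By Dirichlet's approximation theorem she always has a neighbor within
$1/(\lfloor n/2\rfloor+1)<2/n$.

The theorem comes from a fact about residue classes: a set $A$ of $n$ integers
up to $Cn$ has a member that is alone in its class to some modulus not much
larger than $n/2$.  If this failed, there would be many classes that miss $A$.
From them we build a large set $S$, disjoint from $A$, such that any set which
meets $S$ moderately has many members alone in their classes.  Then we use the
arithmetic regularity lemma of Green and Tao \cite{GT} to move $A$ gradually
into $S$ while hardly changing the number of such members.  This gives a
contradiction.

The set $S$ is constructed in Section \ref{sec:empty}, the motion in Section
\ref{sec:move}, and the two are combined in Section \ref{sec:lb}.  We do not
prove Spencer's conjecture for unrestricted speeds; Section \ref{sec:large}
has some examples that show what goes wrong there.

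\section{Preliminaries}
\label{sec:pre}

We write $[N]=\{1,2,\dots,N\}$ and $e(x)=e^{2\pi ix}$, and $1_A$ is the indicator
function of $A$.  A member of a finite set $A\subset\Z$ is \emph{isolated}
modulo $q$ if it is not congruent modulo $q$ to any other member of $A$.  Let
$I(A,q)$ be the number of such members.

\begin{theorem}
\label{thm:iso}
There is an absolute constant $c_0>0$ with the following property.  Let $C\ge2$
be an integer, let $0<\epsilon\le1/2$, and let $n$ be large in terms of $C$ and
$\epsilon$.  For each $A\subset[Cn]$ with $\#A=n$ there is a positive integer
$q\le(1/2+\epsilon)n$ with
\[
I(A,q)\ge c_0(\epsilon/C)^{34}n.
\]
\end{theorem}

We have not tried to make the exponent small.

\begin{proof}[Deduction of Theorem \ref{thm:main}]
We may assume that $C$ is an integer and $\epsilon\le1$, and we will take
$c\le1/2$.  Write the speeds in the progression as $v+da$ for $a\in A$, where
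$d>0$, $A\subset[Cn]$, and $n'=\#A\ge n/2$.  Apply Theorem \ref{thm:iso} with
$n',2C,\epsilon/4$ in place of $n,C,\epsilon$.  We get an integer $q$ with
$1/q\ge(2-\epsilon)/n$ and $I(A,q)\ge c'n$, where $c'>0$ depends only on $C$ and
$\epsilon$.

At time $1/(dq)$ the runners from the progression stand at vertices of a regular
$q$-gon, and at least $c'n$ of them share their vertex with no other such runner.
Each of the remaining runners is at distance less than $1/q$ from at most two
vertices.  So at least $(c'-2c)n$ runners are at distance at least $1/q$ from
everyone else, and we may take $c=\min\{1/2,c'/3\}$.
\end{proof}

From here through Section \ref{sec:lb} we keep the hypotheses of Theorem
\ref{thm:iso} and put $H=Cn$.  We will work in the longer interval $[Kn]$, where
\[
K=C\lceil\lambda X^5\rceil,\qquad X=C/\epsilon,
\]
and $\lambda\ge1$ is an absolute constant to be chosen in a moment.  As in
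\cite{DN} and \cite{Pe}, it is helpful to average over moduli with no small prime
factors.  Let
\[
\cQ=\big\{q\in\Z:\ (1+\epsilon)n/2<q\le(1+2\epsilon)n/2,\ \gcd(q,K!)=1\big\},
\]
and write $Q=\#\cQ=\rho n$.  By Mertens' theorem, $\rho\gg\epsilon/\log K$ for
large $n$, with an absolute implied constant.  Hence
\[
(\epsilon\rho)^{-2}\ll X^4(\log(\lambda X))^2\ll\lambda^{1/2}X^5,
\]
and we can fix $\lambda$ so that
\begin{equation}
\label{eq:K}
2+\frac{1600}{(\epsilon\rho)^2}\le\frac K{4C}
\end{equation}
for all large $n$.  With this choice we have
\begin{equation}
\label{eq:sizes}
K\ll X^6,\qquad \rho\gg X^{-2}.
\end{equation}

By a \emph{class} we will mean a residue class to some modulus in $\cQ$.  Each
integer lies in exactly $Q$ classes.  Since $n/2<q\le n$ for $q\in\cQ$, a class
has at most $2K$ members in $[Kn]$.  Also, two distinct members $y,y'$ of $[Kn]$
lie together in fewer than $2K$ classes, since $|y-y'|/q$ must be a positive
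integer below $2K$.

For finitely supported functions $f,h:\Z\to[0,1]$, let
\[
T(f,h)=\sum_{q\in\cQ}\sum_{y\in\Z}f(y)\prod_{k\ne0}\big(1-h(y+kq)\big).
\]
Our goal is a lower bound for
\[
T_A:=T(1_A,1_A)=\sum_{q\in\cQ}I(A,q).
\]

\section{The empty classes}
\label{sec:empty}

Let $A(y,q)$ be the number of $a\in A$ with $a\equiv y\pmod q$.  For fixed
$q\in\cQ$ its mean value is $n/q$, which is less than 2.  We first show that for
most $y$ in $[Kn]$, averaging over $q$ gives about the expected answer.  Put
\[
\Delta(y)=\frac1Q\sum_{q\in\cQ}\Big(A(y,q)-\frac nq\Big).
\]

\begin{lemma}
\label{lem:sieve}
We have $\sum_{y\in[Kn]}\Delta(y)^2\le400n/\rho^2$.
\end{lemma}

\begin{proof}
We use the large sieve inequality \cite{MV},
\[
\sum_{d\le Z}\ \sideset{}{^*}\sum_{b\bmod d}
\Big|\sum_{y\in[N]}u_ye(by/d)\Big|^2\le(N+Z^2)\sum_{y\in[N]}|u_y|^2,
\]
where the star indicates reduced residues.  We also use its dual, which holds
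with the same constant.

Let $\widehat A(x)=\sum_{a\in A}e(-ax)$.  By orthogonality,
\[
A(y,q)=\frac1q\sum_{d\mid q}\ \sideset{}{^*}\sum_{b\bmod d}\widehat A(b/d)e(by/d),
\]
and the term $d=1$ is $n/q$.  Every other divisor of a member of $\cQ$ lies in
$(K,n]$.  Thus,
\[
\Delta(y)=\sum_{K<d\le n}w_d\sideset{}{^*}\sum_{b\bmod d}\widehat A(b/d)e(by/d),
\]
where
\[
w_d=\frac1Q\sum_{\substack{q\in\cQ\\d\mid q}}\frac1q
\le\frac1Q\cdot\frac nd\cdot\frac2n=\frac2{Qd}.
\]
For $D=2^iK<n$ with $i\ge0$, let $\Delta_D(y)$ be the part of this sum with
$D<d\le2D$.  The dual inequality, followed by the inequality itself, gives
\[
\sum_{y\in[Kn]}|\Delta_D(y)|^2\le(Kn+4D^2)\cdot\frac4{Q^2D^2}\cdot(Cn+4D^2)n.
\]
Since $C\le K$, the square root of the right side is at most
$(2\sqrt n/Q)(Kn/D+4D)$.  The sum of $Kn/D+4D$ over our values of $D$ is at most
$10n$.  So by the triangle inequality, the $\ell^2$ norm of $\Delta$ on $[Kn]$ is
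at most $20n^{3/2}/Q=20\sqrt n/\rho$.
\end{proof}

Call a class \emph{empty} if it is disjoint from $A$.  If few classes contain
exactly one member of $A$, then a mean value below 2 forces many classes to be
empty.  We thin these out by the familiar procedure for finding a subgraph of
large minimum degree.  Let
\[
\theta=\frac\epsilon{16K^2}.
\]

\begin{lemma}
\label{lem:core}
Suppose that $T_A\le\epsilon Qn/(8K)$.  Then there is a family $\cE$ of empty
classes such that the set $S$ of integers in $[Kn]$ covered by $\cE$ has these
properties.
\begin{enumerate}
\item[(a)] Each member of $S$ lies in at least $\theta Q$ classes of $\cE$.
\item[(b)] There is an integer $J$ with $0\le J\le Kn-H$ such that at most $n/4$
members of $J+[H]$ lie outside of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,1$, let $z_i(y)$ be the number of $q\in\cQ$ with $A(y,q)=i$.  By Lemma
\ref{lem:sieve}, all but at most $1600n/(\epsilon\rho)^2$ integers $y\in[Kn]$ have
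$\Delta(y)\le\epsilon/2$.  Since $n/q<2/(1+\epsilon)\le2-\epsilon$ for $q\in\cQ$,
these integers satisfy
\[
2Q-2z_0(y)-z_1(y)\le\sum_{q\in\cQ}A(y,q)\le(2-\epsilon/2)Q,
\]
so that $2z_0(y)+z_1(y)\ge\epsilon Q/2$.  There are exactly $T_A$ classes with just
one member of $A$, and so
\[
\sum_{y\in[Kn]}z_1(y)\le2KT_A\le\epsilon Qn/4.
\]
Hence at most $n$ integers $y\in[Kn]$ have $z_1(y)>\epsilon Q/4$.  We conclude that
\begin{equation}
\label{eq:z0}
z_0(y)\ge\epsilon Q/8
\end{equation}
for all but at most $(1+1600/(\epsilon\rho)^2)n$ integers $y\in[Kn]$.

Now begin with the family of all empty classes.  So long as some $y\in[Kn]$ lies
in at least one, but fewer than $\theta Q$, of the remaining classes, delete all of
the remaining classes that contain $y$.  Let $\cE$ be the family that is left when
this process stops.  Then (a) holds.

Each $y$ is used at most once, so at most $\theta QKn$ classes are deleted.  These
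have at most $2\theta K^2Qn=\epsilon Qn/8$ members in $[Kn]$, counted with
multiplicity.  If $y\in[Kn]$ satisfies \eqref{eq:z0} and is not in $S$, then it lies
in at least $\epsilon Q/8$ deleted classes.  So there are at most $n$ such $y$.
By \eqref{eq:K},
\[
\#([Kn]\setminus S)\le\Big(2+\frac{1600}{(\epsilon\rho)^2}\Big)n\le\frac KC\cdot\frac n4.
\]
Splitting $[Kn]$ into $K/C$ intervals of length $H$ gives (b).
\end{proof}

With $S$ as in Lemma \ref{lem:core}, let $\mu(f)=\sum_{y\in S}f(y)$.  The second
inequality below is a weighted form of the principle that a small set has many
unique neighbors, as used for example with expander codes \cite{SS}.

\begin{lemma}
\label{lem:gap}
If $f:\Z\to[0,1]$ is supported on $[Kn]$, then
\[
T(f,1_A)\ge\theta Q\mu(f)\quad\hbox{and}\quad
T(f,f)\ge\theta Q\mu(f)-2K\mu(f)^2.
\]
\end{lemma}

\begin{proof}
All terms in the definition of $T$ are nonnegative.  Keep only the pairs $(y,q)$
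for which $y\in S$ and the class of $y$ modulo $q$ is in $\cE$.  By Lemma
\ref{lem:core}(a), the sum of $f(y)$ over these pairs is at least $\theta Q\mu(f)$.
The classes in $\cE$ are empty, so this proves the first inequality.

For the second, use
\[
\prod_{k\ne0}\big(1-f(y+kq)\big)\ge1-\sum_{k\ne0}f(y+kq).
\]
If $(y,q)$ is one of our pairs and $f(y+kq)\ne0$, then $y'=y+kq$ lies in $[Kn]$ and
in a class of $\cE$, so $y'\in S$.  A given ordered pair $y\ne y'$ arises from fewer
than $2K$ moduli $q$.  Thus, the total subtracted is at most $2K\mu(f)^2$.
\end{proof}

\section{Moving the set}
\label{sec:move}

Lemma \ref{lem:gap} says that if $T(f,f)$ is small, then $\mu(f)$ avoids a certain
interval.  We have $\mu(1_A)=0$, while the translate $J+A$ lies mostly in $S$.  All
translates of $A$ have the same number of isolated members, so we would be done if
consecutive translates were close to one another.  In general they are not, as one
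sees with a set of even numbers or a random set.  The following substitute is
enough.

\begin{proposition}
\label{prop:move}
Let $\eta>0$ and let $n$ be large in terms of $C,\epsilon,\eta$.  There are functions
$f_j:\Z\to[0,1]$, for the integers $0\le j\le Kn-H$, such that
\begin{enumerate}
\item[(i)] $f_j$ is supported on $j+[H]$ and $\sum_yf_j(y)\ge(1-\eta)n$;
\item[(ii)] $\sum_y|f_j(y)-f_{j-1}(y)|\le\eta n$ for $j\ge1$;
\item[(iii)] $T(f_0,1_A)\le T_A+\eta nQ$;
\item[(iv)] $T(f_j,f_j)\le T_A+\eta nQ$.
\end{enumerate}
\end{proposition}

\subsection{Regularity and counting}
We quote two theorems from Green and Tao \cite{GT}, in the corrected version of
2020, and refer there for the terminology.  The norm in $L^2[N]$ is taken with
respect to the uniform probability measure.  The Gowers norm $\|u\|_{U^r[N]}$ is
$\|u\|_{U^r(\Z/p\Z)}/\|1_{[N]}\|_{U^r(\Z/p\Z)}$ for any $p\ge2^rN$.  Functions on
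$[N]$ are extended by 0.

\begin{regularity}[{\cite[Theorem 1.2]{GT}}]
Let $f:[N]\to[0,1]$, let $s\ge1$ be an integer, let $\delta>0$, and let $\cF$ be an
increasing function with $\cF(M)\ge M$.  There are a number $M=O_{s,\delta,\cF}(1)$
and a decomposition $f=f_\nil+f_\sml+f_\unf$ into functions $[N]\to[-1,1]$ with
\[
\|f_\sml\|_{L^2[N]}\le\delta,\qquad\|f_\unf\|_{U^{s+1}[N]}\le1/\cF(M),
\]
and with $f_\nil$ taking values in $[0,1]$ and having the form
\[
f_\nil(y)=F\big(g(y)\Gamma,\ y\bmod m,\ y/N\big).
\]
Here $G/\Gamma$ is a filtered nilmanifold of degree at most $s$ and complexity at
most $M$, the polynomial sequence $g:\Z\to G$ is $(\cF(M),N)$-irrational,
$1\le m\le M$, and $F:G/\Gamma\times\Z/m\Z\times\R\to\mathbb C$ has Lipschitz norm at
most $M$.
\end{regularity}

We need the counting lemma only for the $t=4C+1$ linear forms $y+kq$ with $|k|\le2C$.
This system is translation invariant, so it has the flag property required in
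\cite{GT}.

\begin{counting}[{\cite[Theorem 1.11]{GT}}]
Let $g$ be an $(E,N)$-irrational polynomial sequence on a filtered nilmanifold
$G/\Gamma$.  Let $\Phi$ be a function on $(G/\Gamma)^t$, and let $L$ be a coset of a
sublattice of $\Z^2$ of index $\ell$.  Suppose that $t$, $\ell$, the degree and
complexity of $G/\Gamma$, and the Lipschitz norm of $\Phi$ are at most $M'$.  Then for
every convex set $P\subset[-N,N]^2$,
\begin{multline*}
\sum_{(y,q)\in P\cap L}\Phi\big((g(y+kq)\Gamma)_{|k|\le2C}\big)\\
=\frac{{\rm area}(P)}\ell\int\Phi\,d\nu
+o_{E\to\infty;M'}(N^2)+o_{N\to\infty;M'}(N^2).
\end{multline*}
Here $\nu$ is a probability measure on $(G/\Gamma)^t$ that is determined by the
filtered nilmanifold, $g(0)$, and the linear forms.
\end{counting}

The notation $o_{E\to\infty;M'}(N^2)$ stands for a quantity bounded by $N^2$ times a
function of $E$ and $M'$ that tends to 0 as $E\to\infty$ with $M'$ fixed.  What
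matters for us is that the main term is unchanged when $P$ is translated.

We note too that $N$ enters the definition of irrationality \cite[Appendix A]{GT}
only through lower bounds of the shape $E/N^i$.  So an $(E,N)$-irrational sequence
is also $(E,N')$-irrational for each $N'\ge N$.

The next lemma, which is standard, disposes of $f_\sml$ and $f_\unf$.

\begin{lemma}
\label{lem:gvn}
Let $u_k:\Z\to[-1,1]$ for $|k|\le2C$, and suppose that one of these functions, $u_l$,
is supported on $[H]$.  Then
\[
\sum_{q\in\cQ}\sum_{y\in\Z}\prod_{|k|\le2C}u_k(y+kq)
\ll_Cn^2\min\big\{\|u_l\|_{L^2[H]},\ \|u_l\|_{U^t[H]}\big\}.
\]
\end{lemma}

\begin{proof}
The sum is at most $Q\sum_y|u_l(y)|\le nH\|u_l\|_{L^2[H]}$ in absolute value.  For the
other bound, note that in a nonzero term all of the numbers $y+kq$ lie in
$(-4H,5H]$.  Take a prime $p$ with $2^tH<p\le2^{t+1}H$.  Restrict each $u_k$ to
$(-4H,5H]$ and regard it, and also $1_\cQ$, as a function on $\Z/p\Z$.  Our sum is then
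\[
\sum_{y,q\in\Z/p\Z}1_\cQ(q)\prod_{|k|\le2C}u_k(y+kq).
\]
The generalized von Neumann inequality (see \cite[Section 2]{GW}) says that for $t+1$
pairwise linearly independent forms over $\Z/p\Z$, the mean of a product of 1-bounded
functions of these forms is at most the $U^t(\Z/p\Z)$ norm of any one of the
functions.  This applies to the forms $q$ and $y+kq$, and gives the bound
$p^2\|u_l\|_{U^t(\Z/p\Z)}\le p^2\|u_l\|_{U^t[H]}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:move}}
In this proof implied constants may depend on $C$ and $\epsilon$, and hence on $K$.
In particular, $Q\gg n$.

Apply the regularity lemma to $1_A$, with $N=H$ and $s=t-1$, and with $\delta$ and
$\cF$ to be chosen below.  Replacing $F$ with
$\max\{0,\min\{1,{\rm Re}\,F\}\}$ does not change $f_\nil$ or increase the Lipschitz
norm, so we may assume that $F$ takes values in $[0,1]$.  Define
\[
f_j(y)=
\begin{cases}
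F\big(g(y)\Gamma,\ y\bmod m,\ (y-j)/H\big),&y\in j+[H],\\
0,&\hbox{otherwise}.
\end{cases}
\]
Thus, $f_0=f_\nil$.  The point is that only the third argument of $F$ is shifted.
So the Lipschitz condition gives
\begin{equation}
\label{eq:step}
\sum_y|f_j(y)-f_{j-1}(y)|\le M+2,
\end{equation}
where the 2 accounts for the ends of the intervals.

If $f$ and $h$ are supported on the same interval of $H$ integers, then the product
in $T(f,h)$ may be restricted to $0<|k|\le2C$, since $q>n/2$.  We have
$1_A-f_0=f_\sml+f_\unf$.  Changing $1_A$ to $f_0$ in one factor at a time, and using
Lemma \ref{lem:gvn} at each step, we find that each of
\begin{equation}
\label{eq:three}
T(f_0,1_A)-T_A,\qquad T(f_0,f_0)-T_A,\qquad T(f_0,0)-nQ
\end{equation}
is $O((\delta+1/\cF(M))n^2)$.  For the last of these, note that
$T(f,0)=Q\sum_yf(y)$.

Next we show that $T(f_j,f_j)$ and $T(f_j,0)$ are nearly independent of $j$.  Both
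are sums over the integer points $(y,q)$ with $\gcd(q,K!)=1$ in the rectangle
$(j,0)+P_0$, where
\[
P_0=(0,H]\times\big((1+\epsilon)n/2,\,(1+2\epsilon)n/2\big].
\]
Let $R$ be a positive integer, and divide the real line into the $R+2$ intervals
\[
(-\infty,0],\qquad\big((i-1)/R,\,i/R\big]\ \hbox{ for }i\in[R],\qquad(1,\infty).
\]
Partition $P_0$ according to which of these intervals contains $(y+kq)/H$, for each
$|k|\le2C$.  This gives at most $(R+2)^t$ convex cells.

Let $P$ be a cell and fix $k$.  Then either $f_j(y+kq)=0$ for all integer points
$(y,q)$ in $(j,0)+P$, or there is some $i\in[R]$ with
\[
\big|f_j(y+kq)-F\big(g(y+kq)\Gamma,\ (y+kq)\bmod m,\ i/R\big)\big|\le M/R
\]
for all of these points.  The alternative that we use, and the value of $i$, depend
only on $P$ and $k$.  Making these replacements in every cell changes
$T(f_j,f_j)$ by $O(Mn^2/R)$.

Now split the sum further into the cosets $L$ of $(mK!\,\Z)^2$.  On a coset, the
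residues $(y+kq)\bmod m$ are constant, and the condition $\gcd(q,K!)=1$ either always
holds or always fails.  So we have
\[
T(f_j,f_j)=\sum_{P,L}\ \sum_{(y,q)\in((j,0)+P)\cap L}
\Phi_{P,L}\big((g(y+kq)\Gamma)_{|k|\le2C}\big)+O(Mn^2/R),
\]
where the functions $\Phi_{P,L}$ have Lipschitz norm $O_M(1)$ and \emph{do not depend
on $j$}.  Each set $(j,0)+P$ is a convex subset of $[-Kn,Kn]^2$ with the same area as
$P$, and $g$ is $(\cF(M),Kn)$-irrational.  We apply the counting lemma with $N=Kn$,
$E=\cF(M)$, and some $M'=O_M(1)$.  The main terms are the same for every $j$, so
that, uniformly in $j$,
\begin{equation}
\label{eq:inv}
T(f_j,f_j)-T(f_0,f_0)
=O(Mn^2/R)+o_{E\to\infty;M,R}(n^2)+o_{n\to\infty;M,R}(n^2).
\end{equation}
The same argument, with the factors for $k\ne0$ left out, gives the same estimate for
$T(f_j,0)-T(f_0,0)$.

It remains to choose the parameters.  Since $Q\gg n$, we may first take $\delta$ so
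small that the term $O(\delta n^2)$ in the estimate for \eqref{eq:three} is at most
$\eta nQ/5$.  For each $M$, take $R=R(M)$ so large that the first term on the right of
\eqref{eq:inv} is at most $\eta nQ/5$.  Then let $\cF$ grow so quickly that the second
term there, and the term $O(n^2/\cF(M))$ in the estimate for \eqref{eq:three}, are
each at most $\eta nQ/5$.

These choices depend only on $C,\epsilon,\eta$, so $M$ is bounded in terms of
$C,\epsilon,\eta$.  Thus, for large $n$ the last term in \eqref{eq:inv} is also at most
$\eta nQ/5$, and $M+2\le\eta n$.  Now (ii) follows from \eqref{eq:step}, while (iii)
and (iv) follow from our estimates for \eqref{eq:three} and \eqref{eq:inv}.  In the
same way $T(f_j,0)\ge(1-\eta)nQ$, which gives (i).
\qed

\section{The count of isolated members}
\label{sec:lb}

We now prove Theorem \ref{thm:iso}.  Put
\[
T_0=\frac{\theta^2Q^2}{32K},\qquad\mu_0=\frac{\theta Q}{4K}.
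\]
We claim that $T_A\ge T_0$ when $n$ is large.  Suppose not.  Since
$T_0\le\epsilon Qn/(8K)$, Lemma \ref{lem:core} gives us a set $S$ and an integer $J$.
By \eqref{eq:sizes} we can choose $\eta>0$, depending only on $C$ and $\epsilon$, with
$\eta\le\theta^2\rho/(32K)$ for all large $n$.  Then
\[
\eta nQ\le T_0,\qquad\eta n\le\mu_0/2,\qquad\eta\le1/4.
\]
Let $f_j$ be the functions in Proposition \ref{prop:move}.  They are all supported on
$[Kn]$.

At the start of the motion, Lemma \ref{lem:gap} and part (iii) of the proposition give
\[
\mu(f_0)\le\frac{T(f_0,1_A)}{\theta Q}<\frac{2T_0}{\theta Q}=\frac{\mu_0}4.
\]
On the other hand, part (i) and Lemma \ref{lem:core}(b) give
\[
\mu(f_J)\ge(1-\eta)n-n/4\ge n/2>\mu_0.
\]
Let $j$ be the least index with $\mu(f_j)\ge\mu_0/2$.  Then $j\ge1$, and by part (ii)
we have $\mu(f_j)\le\mu_0$.  So by Lemma \ref{lem:gap},
\[
T(f_j,f_j)\ge\mu(f_j)\big(\theta Q-2K\mu(f_j)\big)
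\ge\frac{\mu_0}2\cdot\frac{\theta Q}2=2T_0.
\]
But part (iv) says that $T(f_j,f_j)\le T_A+T_0<2T_0$.  This contradiction proves the
claim.

It follows that some $q\in\cQ$ has
\[
I(A,q)\ge\frac{T_0}Q=\frac{\epsilon^2\rho n}{2^{13}K^5}\gg X^{-34}n,
\]
using \eqref{eq:sizes} and $\epsilon\ge1/X$.  The implied constant is absolute and
$q\le(1/2+\epsilon)n$.  This proves Theorem \ref{thm:iso}, and with it Theorem
\ref{thm:main}.

\section{Larger speeds and a question}
\label{sec:large}

A diagonal argument shows that some runner still reaches distance $(2-o(1))/n$ when
$C$ tends to infinity sufficiently slowly with $n$.  Because of the regularity lemma,
we have no useful estimate for the rate.

Some restriction on the size of the members of $A$ is needed in Theorem
\ref{thm:iso}.  Consider the squares $x^2$ for $0\le x<n$, and let $q\le2(n-1)/3$.
Modulo $q$, the square $x^2$ is congruent to the different square
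\[
(x+q)^2\ \hbox{ if }x\le q/2,\qquad(x-q)^2\ \hbox{ if }x>q/2,
\]
and in both cases this square is in our set.  So no member is isolated, and Theorem
\ref{thm:iso} is false with $n^2$ in place of $Cn$.  With much larger numbers there
may be no isolated member for any $q\le n$.  For even $n$ an example is
$[n/2]\cup(n!+[n/2])$.  These examples rule out only the times $1/q$ for such $q$, so
they leave the following question open.

\begin{question}
Among any $n$ runners with distinct speeds, is there one who at some time is at
distance at least $(2-o(1))/n$ from all of the others, as $n\to\infty$?
\end{question}

One may also ask how many runners become lonely.  The speeds $1,2,\dots,n$ show that
the proportion $c$ in Theorem \ref{thm:main} must tend to 0 with $\epsilon$.  We do not
know if it can be taken independent of $C$.  At distance $1/n$ the conjecture of Wills
and Cusick predicts that the proportion is 1.

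\end{document}
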